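\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bd}{\widehat{\mathcal{B}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\HV}{HV}
\DeclareMathOperator{\LB}{LB}
\DeclareMathOperator{\UB}{UB}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

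\title{Geometric duality and the iteration complexity of\\ stochastic dual dynamic programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the iteration complexity of stochastic dual dynamic programming (SDDP) for convex multistage problems. For $T+1$ stages, $d$-dimensional states in a ball of radius $R$, Lipschitz constant $L$ and accuracy $\epsilon$, let $u=LRT/\epsilon$. The existing bounds are of order $Tu^{d}$ from above and $u^{d/2-1}$ from below. We show that the complexity is $T\,\Theta(u)^{d/2}$, with absolute constants. The upper bounds measure the progress of a cut by the volume that it adds to a geometric dual image of the value function. For $d\geq 3$, we prove that the classical, randomly sampled SDDP algorithm attains this complexity in expectation, for any number of outcomes per stage. We also propose a deterministic primal-dual algorithm which attains it for every $d\geq 1$, allows risk aversion and certifies its solution. The matching lower bound holds for linear problems and for every choice of the trial points.
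\end{abstract}

\section{Introduction}\label{sec:intro}

Multistage stochastic programming models a sequence of decisions, each of which is taken after a part of the random data has been observed. Its applications include hydrothermal scheduling \cite{PP}, portfolio management and inventory control; see the survey \cite{FR}.

If the data are stagewise independent, then one can work either on the scenario tree or in the state space. Since the tree grows exponentially with the number of stages, the second option is usually preferred. For convex problems, the standard method of this kind is the stochastic dual dynamic programming (SDDP) algorithm of Pereira and Pinto \cite{PP}. In each iteration, it simulates one trajectory of states and adds one cutting plane to the approximation of each value function. This paper is concerned with the number of iterations that are needed.

\subsection{Literature review on the complexity of SDDP}

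The convergence of SDDP is established in \cite{PG,Shapiro} for linear problems and in \cite{GLP} for convex problems. Deterministic upper bounds on the optimal value can be obtained from inner approximations \cite{BDZ,GTW}, or by running the algorithm on a dual recursion \cite{LCCLP,GSC,dCL}.

Complexity bounds were given by Lan \cite{Lan} and by Zhang and Sun \cite{ZS}. Consider $T+1$ stages, state spaces of dimension $d$ and diameter $D$, and $L$-Lipschitz value functions. For an algorithm with deterministic sampling, it is shown in \cite{ZS} that an optimality gap of $\epsilon$ is reached within about $T(1+2LDT/\epsilon)^d$ iterations. The same paper shows that the exponent $d$ is necessary for nonconvex problems. For convex problems, however, its lower bound is only of order $(LDT/(8\epsilon))^{d/2-1}$. For random sampling, the bounds in \cite{Lan,ZS} contain a factor that is exponential in $T$. Forcier and Lecl\`ere \cite{FL} obtain a bound that is polynomial in $T$, in which the exponent of $1/\epsilon$ is again at least $d$.

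These upper bounds cover the state space by balls of radius about $\epsilon/(LT)$, an argument which does not benefit from convexity. To the best of our knowledge, the correct exponent for convex problems has remained open.

A related line of work concerns the approximation of a single convex set. In dimension $d+1$, the order $\epsilon^{-d/2}$ is optimal \cite{Dudley,BI}, and it is attained by adaptive schemes that add exact supporting halfspaces; see \cite{LBK}, and \cite{AUU,Als} for convex vector optimization. These results do not apply to SDDP. Its cuts support a function that changes between iterations, and their errors propagate through the stages.

\subsection{The proposed approach and contributions}

Our approach is related to the geometric duality of Ararat, Tekg\"ul and Ulus \cite{ATU}, which builds on \cite{Heyde}. They associate with a convex vector optimization problem a conic \emph{lower image}, defined by the optimal values of the weighted sum scalarizations. An outer approximation of the primal image then corresponds to an inner approximation of the lower image, and conversely, with a controlled error. Our treatment of the value functions of a multistage problem parallels this correspondence in two ways.

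First, we count the progress of SDDP in a lower image rather than in the state space. After a quadratic term is added to the objective, a cut that raises an approximation by $r$ at one point adds to the lower image a cap of volume proportional to $r^{1+d/2}$. This holds for every slope of the cut, and also when the cut does not support the true value function. A weighted version of the hypervolume between two lower images then serves as a potential. Second, we use the transfer of errors between primal and dual approximations to select trial points.

Let the states lie in a ball of radius $R$ and put $u=LRT/\epsilon$. We obtain the following results.
\begin{enumerate}
\item For risk-neutral problems with $d\geq3$, the classical SDDP algorithm has, in expectation, at most $5T(25u)^{d/2}$ iterations in which its optimality gap exceeds $\epsilon$ (Theorem~\ref{thm:primal}).
\item For every $d\geq1$, and also under risk aversion, a deterministic primal-dual algorithm stops with a certified $\epsilon$-solution after at most $1+2(d+2)T(25u)^{d/2}$ iterations (Theorem~\ref{thm:pd}).
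\item For $u>10$, there is a linear problem on which every algorithm that adds one cut per stage and iteration needs more than $\frac{T}{12}(u/10)^{d/2}$ iterations (Theorem~\ref{thm:lower}).
\end{enumerate}
Hence, the exponents of $T$ and $1/\epsilon$ are exactly $1+d/2$ and $d/2$. The upper bounds require no smoothness, and they do not depend on the number or the probabilities of the outcomes.

Some ingredients come from earlier work. The dual recursion is that of \cite{LCCLP,GSC}, and its homogenization under risk aversion appears in \cite{dCL}. Following the outcome with the largest gap is the rule of \cite{BDZ,GTW,ZS}. Writing the optimality gap as an expected sum of Bellman residuals is familiar from real-time dynamic programming \cite{EMGM}. Finally, indexing a cut by the sum of its point and its slope is the parametrization of Minty and Moreau \cite{Moreau}; it plays the role of the outer parallel body in \cite{Dudley,BI,LBK}.

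Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:problems} describes the primal and dual problems. The duality results are in Section~\ref{sec:duality}. Section~\ref{sec:algorithms} analyzes the two algorithms, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:relation} applies the same method to an existing deterministic algorithm and states what remains open.

\section{Preliminaries}\label{sec:prelim}

The Euclidean inner product and norm on $\R^d$ are denoted by $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$, and $B(0,\rho)$ is the closed ball of radius $\rho\geq0$. We write $z_+=\max\{z,0\}$ for $z\in\R$. Throughout, $a\coloneqq d/2$.

Let $X\subseteq\R^d$ be nonempty, compact and convex, and let $S=B(0,\rho)$. For lower semicontinuous functions $V\colon X\to\R$ and $\Theta\colon S\to\R$, we define the \emph{conjugates}
\[
V^*(s)\coloneqq\max_{x\in X}\big(\ip{s}{x}-V(x)\big),\ s\in S;\qquad
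\Theta^*(x)\coloneqq\max_{s\in S}\big(\ip{s}{x}-\Theta(s)\big),\ x\in X.
\]
Conjugation reverses inequalities. The function $\Theta^*$ is convex and $\rho$-Lipschitz. If $X\subseteq B(0,R)$, then $V^*$ is convex and $R$-Lipschitz. A \emph{cut} of $V$ at $\bar x\in X$ is an affine function that is at most $V$ on $X$ and equals $V$ at $\bar x$.

\begin{remark}\label{rem:biconj}
Let $V$ be convex and $\rho$-Lipschitz on $X$. Then $x\mapsto\min_{y\in X}(V(y)+\rho\norm{x-y})$ is a convex $\rho$-Lipschitz extension of $V$ to $\R^d$. Hence, $V$ has a cut with slope in $S$ at every point of $X$, and $V^{**}=V$.
\end{remark}

We use the following form of the minimax theorem \cite{Sion}. Let $Y,Z$ be nonempty compact convex sets. If $h\colon Y\times Z\to\R$ is concave and upper semicontinuous in the first argument, and convex and lower semicontinuous in the second, then $\max_Y\min_Zh=\min_Z\max_Yh$.

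\section{Primal and dual problems}\label{sec:problems}

Let $T\geq1$. The state spaces $X_1,\ldots,X_T\subseteq B(0,R)\subseteq\R^d$ are nonempty, compact and convex; we set $X_0=\{x_0\}$ and $X_{T+1}=\{0\}$. Each stage $t\in\{0,\ldots,T\}$ has outcomes $i\in\{1,\ldots,N\}$ and the following data:
\begin{itemize}
\item compact convex sets $F_{t,i}\subseteq X_t\times X_{t+1}$ of feasible transitions, each of which projects onto the whole of $X_t$;
\item convex lower semicontinuous costs $c_{t,i}\colon F_{t,i}\to\R$;
\item a nonempty compact convex set $\Pi_t\subseteq\R^N$ of probability vectors.
\end{itemize}
The problem is \emph{risk-neutral} if every $\Pi_t$ is a singleton. General sets $\Pi_t$ describe nested coherent risk measures, including the worst-case criterion.

For a continuous convex function $V$ on $X_{t+1}$, define
\begin{equation}\label{eq:B}
\B_tV(x)\coloneqq\max_{\pi\in\Pi_t}\sum_{i=1}^N\pi_i\min\big\{c_{t,i}(x,y)+V(y)\mid(x,y)\in F_{t,i}\big\},\qquad x\in X_t.
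\end{equation}
This function is real-valued, convex and lower semicontinuous. Minimizers $y_1,\ldots,y_N$ of the $N$ inner problems are called \emph{primal successors} of $x$ for $V$. The primal problem is to
\begin{equation}\tag{P}\label{P}
\text{compute }Q_0(x_0),\text{ where }Q_{T+1}=0\text{ and }Q_t=\B_tQ_{t+1}\text{ for }t=T,\ldots,0,
\end{equation}
together with a policy that attains this value. As in \cite{Lan,ZS,FL}, we work under a Lipschitz condition.

\begin{assumption}\label{ass:lip}
There are $L_1,\ldots,L_T\in(0,L]$ such that, with $L_{T+1}=0$, the operator $\B_t$ maps convex $L_{t+1}$-Lipschitz functions to $L_t$-Lipschitz functions for each $t\in\{1,\ldots,T\}$.
\end{assumption}

A \emph{policy} assigns to each $(t,x,i)$ a point $y_i$ with $(x,y_i)\in F_{t,i}$. Its cost functions are given by $W_{T+1}=0$ and
\[
W_t(x)=\max_{\pi\in\Pi_t}\sum_{i=1}^N\pi_i\big(c_{t,i}(x,y_i)+W_{t+1}(y_i)\big).
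\]
Backward induction gives $W_t\geq Q_t$. A policy is \emph{greedy} for $V_1,\ldots,V_{T+1}$ if, at each stage $t$, it selects primal successors for $V_{t+1}$.

\begin{definition}
A policy and a number $\beta$ form an \emph{$\epsilon$-solution} to \eqref{P} if $\beta\leq Q_0(x_0)$ and $W_0(x_0)-\beta\leq\epsilon$.
\end{definition}

The dual state spaces are $S_0=\{0\}$ and $S_t=B(0,L_t)$ for $t\in\{1,\ldots,T+1\}$. Conjugates at stage $t$ are taken with respect to the pair $(X_t,S_t)$. For a continuous convex function $\Theta$ on $S_{t+1}$, define
\begin{equation}\label{eq:Bd}
\Bd_t\Theta(s)\coloneqq(\B_t\Theta^*)^*(s)=\max_{x\in X_t}\big(\ip{s}{x}-\B_t\Theta^*(x)\big),\qquad s\in S_t.
\end{equation}
The maximization in \eqref{eq:Bd} is a weighted sum scalarization of the vector objective $x\mapsto(x,\B_t\Theta^*(x))$. Both $\B_t$ and $\Bd_t$ preserve inequalities. By Assumption~\ref{ass:lip}, $Q_t$ is $L_t$-Lipschitz for $t\geq1$, so that $Q_t^{**}=Q_t$. Therefore, the conjugates of the value functions solve the dual problem
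\begin{equation}\tag{D}\label{D}
Q_{T+1}^*=0,\qquad Q_t^*=\Bd_tQ_{t+1}^*\text{ for }t=T,\ldots,0.
\end{equation}

The next proposition shows that \eqref{D} is also a dynamic program. Let $F_t$ be the set of all $(x,y_1,\ldots,y_N)$ with $(x,y_i)\in F_{t,i}$ for every $i$.

\begin{proposition}\label{prop:dualform}
For every $s\in S_t$ and every continuous convex function $\Theta$ on $S_{t+1}$,
\begin{equation}\label{eq:dualform}
\Bd_t\Theta(s)=\min_{\pi\in\Pi_t,\ q\in S_{t+1}^N}\Big(\hat c_t(s,\pi,q)+\sum_{i=1}^N\pi_i\Theta(q_i)\Big),
\end{equation}
where $\hat c_t(s,\pi,q)\coloneqq\max_{(x,y)\in F_t}\big(\ip{s}{x}-\sum_i\pi_i(c_{t,i}(x,y_i)+\ip{q_i}{y_i})\big)$.
\end{proposition}

\begin{proof}
Let $A=\{(q,\theta)\mid q\in S_{t+1},\ \Theta(q)\leq\theta\leq\max\Theta\}$. Let $Z$ be the set of all families $(\pi_i,z_i,\beta_i)_{i=1}^N$ of points of the convex cone $\cone(\{1\}\times A)$ such that $\pi\in\Pi_t$. The set $Z$ is compact and convex. On $F_t\times Z$, consider
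\[
h=\ip{s}{x}-\sum_{i=1}^N\big(\pi_ic_{t,i}(x,y_i)+\ip{z_i}{y_i}-\beta_i\big),
\]
which satisfies the hypotheses of the minimax theorem. Writing $(z_i,\beta_i)=\pi_i(q_i,\theta_i)$ with $(q_i,\theta_i)\in A$, we see that $\min_Z\max_{F_t}h$ is the right side of \eqref{eq:dualform}, and that
\[
\min_Zh=\ip{s}{x}-\max_{\pi\in\Pi_t}\sum_{i=1}^N\pi_i\big(c_{t,i}(x,y_i)+\Theta^*(y_i)\big).
\]
For fixed $x$, primal successors for $\Theta^*$ minimize all terms of the last sum at once. Hence, $\max_{F_t}\min_Zh=\Bd_t\Theta(s)$.
\end{proof}

The points $q_1,\ldots,q_N$ of a minimizer in \eqref{eq:dualform} are called \emph{dual successors} of $s$ for $\Theta$.

\begin{proposition}\label{prop:succ}
Let $y_1,\ldots,y_N$ be primal successors of $x$ for $V$, and let $q_1,\ldots,q_N$ be dual successors of $s$ for $\Theta$. For all continuous convex functions $V'$ on $X_{t+1}$ and $\Theta'$ on $S_{t+1}$,
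\[
\B_tV'(x)-\B_tV(x)\leq\max_i\,(V'-V)(y_i),\qquad
\Bd_t\Theta'(s)-\Bd_t\Theta(s)\leq\max_i\,(\Theta'-\Theta)(q_i).
\]
\end{proposition}

\begin{proof}
Use the minimizers for $V$ and $\Theta$ as feasible points in the problems \eqref{eq:B} for $V'$ and \eqref{eq:dualform} for $\Theta'$.
\end{proof}

\begin{remark}\label{rem:scale}
Dividing the states by $R$ and the costs by $LR$ leaves $u=LRT/\epsilon$ unchanged. In the proofs of the theorems, we therefore assume that $L=R=1$, so that $u=T/\epsilon$.
\end{remark}

\section{Geometric duality}\label{sec:duality}

We first relate the errors of primal and dual approximations of a value function. We then estimate the effect of a single cut on a lower image.

\subsection{Duality between the approximations of $Q_t$ and $Q_t^*$}

Fix $t\geq1$, and let $V\leq Q_t$ and $\Theta\leq Q_t^*$ be continuous convex functions on $X_t$ and $S_t$, respectively. Define the coupling function
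\begin{equation}\label{eq:phi}
\varphi(x,s)\coloneqq\ip{s}{x}-V(x)-\Theta(s),\qquad(x,s)\in X_t\times S_t.
\end{equation}
It is concave in each argument. The following is the counterpart, for epigraphs, of the transfer of approximations in \cite{ATU}.

\begin{proposition}\label{prop:transfer}
We have $V\leq Q_t\leq\Theta^*$ and $\Theta\leq Q_t^*\leq V^*$. Moreover,
\[
\Theta^*(x)-V(x)=\max_{s\in S_t}\varphi(x,s),\qquad V^*(s)-\Theta(s)=\max_{x\in X_t}\varphi(x,s).
\]
\end{proposition}

\begin{proof}
The inequalities follow by conjugation, since $Q_t^{**}=Q_t$. The equalities are the definitions of the conjugates.
\end{proof}

Thus, a gap between the approximations at a primal point can be converted into a gap that is at least as large at a dual point, and conversely.

\subsection{The hypervolume between two lower images}

Let $X\subseteq B(0,1)$ be nonempty, compact and convex. It will be either a primal or a dual state space. To a continuous function $V$ on $X$, we associate the $d+1$ objectives $x\mapsto(-x,V(x)+\frac12\norm{x}^2)$. For the weight vector $(w,1)$, their weighted sum scalarization has the optimal value
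\[
p_V(w)\coloneqq\min_{x\in X}\Big(V(x)+\tfrac12\norm{x}^2-\ip{w}{x}\Big).
\]
The corresponding section of the lower image of \cite{ATU}, restricted to bounded weights, is
\[
\D(V)\coloneqq\{(w,\alpha)\in B(0,5)\times\R\mid\alpha\leq p_V(w)\}.
\]
If $V\leq Q$, then $\D(V)\subseteq\D(Q)$. Hence, an outer approximation of the epigraph of $Q$ gives an inner approximation of $\D(Q)$.

\begin{definition}
Let $V\leq Q$ be continuous functions on $X$, and let $\kappa\colon[0,\infty)\to[0,\infty)$ be nonincreasing. The \emph{weighted hypervolume} of $V$ relative to $Q$ is
\[
\HV_\kappa(V;Q)\coloneqq\frac{1}{\vol B(0,5)}\int_{\D(Q)\setminus\D(V)}\kappa\big(p_Q(w)-\alpha\big)\,d\alpha\,dw.
\]
\end{definition}

This quantity does not increase when $V$ increases. Since $0\leq p_Q-p_V\leq\max(Q-V)$,
\begin{equation}\label{eq:budget}
0\leq\HV_\kappa(V;Q)\leq\int_0^{\max(Q-V)}\kappa(\tau)\,d\tau.
\end{equation}
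The next lemma is the main geometric estimate. Put
\[
\gamma\coloneqq\frac{(2/25)^a}{a+1}.
\]

\begin{lemma}\label{lem:cap}
Let $V\leq V'\leq Q$ be continuous functions on $X$, where $V'$ is convex and $1$-Lipschitz. Suppose that $\bar x\in X$, $r\in[0,4]$ and $g\geq0$ satisfy
\[
V'(\bar x)-V(\bar x)\geq r,\qquad Q(\bar x)-V'(\bar x)+r\leq g.
\]
Then $\HV_\kappa(V;Q)-\HV_\kappa(V';Q)\geq\gamma\,r^{1+a}\kappa(g)$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:biconj}, $V'$ has a cut at $\bar x$ with slope $s\in B(0,1)$. Define
\[
\bar w=\bar x+s,\qquad A(w)=V'(\bar x)-r+\tfrac12\norm{\bar x}^2-\ip{w}{\bar x}.
\]
Using $\bar x$ as a feasible point in the scalarizations gives
\begin{equation}\label{eq:cap1}
p_V(w)\leq A(w),\qquad p_Q(w)\leq A(w)+g.
\end{equation}
On the other hand, for every $x\in X$,
\begin{align*}
V'(x)+\tfrac12\norm{x}^2-\ip{w}{x}
&\geq A(w)+r+\ip{\bar w-w}{x-\bar x}+\tfrac12\norm{x-\bar x}^2\\
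&\geq A(w)+r-\tfrac12\norm{w-\bar w}^2.
\end{align*}
Hence, the last expression is a lower bound for $p_{V'}(w)$. Consider the cap
\[
C=\big\{(w,\alpha)\mid A(w)<\alpha\leq A(w)+r-\tfrac12\norm{w-\bar w}^2\big\}.
\]
Its points satisfy $\norm{w}\leq\norm{\bar w}+\sqrt{2r}\leq5$. Therefore, $C\subseteq\D(V')\setminus\D(V)$. By \eqref{eq:cap1}, we have $0\leq p_Q(w)-\alpha\leq g$ on $C$, so the weight there is at least $\kappa(g)$. Finally,
\[
\frac{\vol C}{\vol B(0,5)}=\frac{d}{5^d}\int_0^{\sqrt{2r}}\Big(r-\frac{\rho^2}{2}\Big)\rho^{d-1}\,d\rho=\frac{(2r)^a}{25^a}\cdot\frac{r}{a+1}=\gamma r^{1+a}.\qedhere
\]
\end{proof}

\section{Algorithms}\label{sec:algorithms}

We analyze two algorithms. The first is the classical SDDP algorithm, and the second approximates \eqref{P} and \eqref{D} together. We begin with the backward passes from which both are built.

Set $V_t^0=\Theta_t^0=-\infty$ for $t\in\{1,\ldots,T\}$, and $V_{T+1}^k=\Theta_{T+1}^k=0$ for all $k$. The $k$th \emph{primal backward pass} receives trial points $x_t\in X_t$. For $t=T,\ldots,1$, it takes a cut of $\B_tV_{t+1}^k$ at $x_t$ with slope in $S_t$, and defines $V_t^k$ as the maximum of $V_t^{k-1}$ and this cut.

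The $k$th \emph{dual backward pass} receives trial points $s_t\in S_t$. For $t=T,\ldots,1$, it finds a maximizer $\hat x$ in \eqref{eq:Bd} for $s=s_t$ and $\Theta=\Theta_{t+1}^k$. Then
\begin{equation}\label{eq:dualcut}
s\mapsto\ip{s}{\hat x}-\B_t(\Theta_{t+1}^k)^*(\hat x)
\end{equation}
is a cut of $\Bd_t\Theta_{t+1}^k$ at $s_t$, and $\Theta_t^k$ is the maximum of $\Theta_t^{k-1}$ and this cut. For $k\geq1$, we define the bounds and the residuals
\begin{gather*}
\LB_k\coloneqq\B_0V_1^k(x_0),\qquad\UB_k\coloneqq\B_0(\Theta_1^k)^*(x_0),\\
r_t^k\coloneqq\B_tV_{t+1}^k-V_t^k,\qquad\hat r_t^k\coloneqq\Bd_t\Theta_{t+1}^k-\Theta_t^k.
\end{gather*}

\begin{lemma}\label{lem:inv}
Let $k\geq1$ and $t\in\{1,\ldots,T\}$.
\begin{enumerate}
\item[(a)] $V_t^k$ is convex and $L_t$-Lipschitz, and $\Theta_t^k$ is convex and $R$-Lipschitz.
\item[(b)] $V_t^k\leq\B_tV_{t+1}^k\leq Q_t$ and $\Theta_t^k\leq\Bd_t\Theta_{t+1}^k\leq Q_t^*$. In particular, $\LB_k\leq Q_0(x_0)\leq\UB_k$.
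\item[(c)] The residuals $r_t^k$ and $\hat r_t^k$ take values in $[0,4LR]$.
\item[(d)] If $x_t$ and $s_t$ are the trial points of pass $k+1$, then $V_t^{k+1}(x_t)\geq\B_tV_{t+1}^k(x_t)$ and $\Theta_t^{k+1}(s_t)\geq\Bd_t\Theta_{t+1}^k(s_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The primal cuts exist by Assumption~\ref{ass:lip} and Remark~\ref{rem:biconj}, and the bounds on the slopes give (a). The approximations increase with $k$. Hence, the cut of pass $j\leq k$ is at most $\B_tV_{t+1}^j\leq\B_tV_{t+1}^k$. Backward induction on $t$ now gives the primal inequalities in (b). The residual $r_t^k$ vanishes at the trial point of pass $k$, and it is $2L$-Lipschitz on a set of diameter at most $2R$. This gives (c). For (d), note that the new cut takes the value $\B_tV_{t+1}^{k+1}(x_t)\geq\B_tV_{t+1}^k(x_t)$ at $x_t$. The dual statements follow in the same way from \eqref{D}, with $L$ and $R$ interchanged. The bound $Q_0(x_0)\leq\UB_k$ uses Proposition~\ref{prop:transfer}.
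\end{proof}

\subsection{Primal algorithm}

In this subsection, the problem is risk-neutral, with $\Pi_t=\{\pi^t\}$. Algorithm~\ref{alg:primal} simulates the current greedy policy once and adds cuts along the resulting trajectory.

\begin{algorithm}[ht]
\caption{Primal algorithm (SDDP)}\label{alg:primal}
\begin{algorithmic}[1]
\STATE Perform the first primal backward pass at arbitrary trial points;
\FOR{$k=1,2,\ldots$}
\STATE Fix a greedy policy $\mu^k$ for $V_1^k,\ldots,V_{T+1}^k$;
\FOR{$t=0,\ldots,T-1$}
\STATE Draw $i$ from $\pi^t$, independently of the past, and let $x_{t+1}$ be the point that $\mu^k$ assigns to $(t,x_t,i)$;
\ENDFOR
\STATE Perform primal backward pass $k+1$ at $x_1,\ldots,x_T$;
\ENDFOR
\end{algorithmic}
\end{algorithm}

Let $W_t^k$ be the cost functions of $\mu^k$, and let $\Delta_k\coloneqq W_0^k(x_0)-\LB_k$ be the optimality gap. The pair $(\mu^k,\LB_k)$ is an $\epsilon$-solution exactly when $\Delta_k\leq\epsilon$.

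Put $g_t^k=W_t^k-V_t^k$. Then $g_t^k\geq Q_t-V_t^k\geq0$ and $g_{T+1}^k=0$. Since $\mu^k$ is greedy,
\begin{equation}\label{eq:residual}
g_t^k(x)=r_t^k(x)+\sum_{i=1}^N\pi_i^t\,g_{t+1}^k(y_i)\quad(1\leq t\leq T),\qquad\Delta_k=\E_k\,g_1^k(x_1).
\end{equation}
Here, $y_1,\ldots,y_N$ are the successors of $x$ under $\mu^k$, and $\E_k$ is the expectation over the trajectory drawn in iteration $k$, given the past.

A cut made at a point with a large gap receives a small weight in the hypervolume. The next lemma shows that a large optimality gap nevertheless forces progress.

\begin{lemma}\label{lem:jensen}
Let $h(g)=g^{1+a}(\epsilon+g)^{-a}$ for $g\geq0$. Then
\[
\E_k\sum_{t=1}^T\frac{r_t^k(x_t)^{1+a}}{(\epsilon+g_t^k(x_t))^a}\geq\frac{h(\Delta_k)}{T^a}.
\]
\end{lemma}

\begin{proof}
The function $h$ is convex, since it is the perspective $(z,v)\mapsto v(z/v)^{1+a}$ of a convex function, evaluated at $(g,\epsilon+g)$. Let $G_t(x)$ be the expected sum of the terms with indices $t,\ldots,T$ when the policy starts from $x$ at stage $t$. We claim that
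\[
G_t(x)\geq h(g_t^k(x))/m^a,\qquad\text{where }m=T-t+1.
\]
For $m=1$, equality holds because $g_T^k=r_T^k$. Let $m\geq2$, and write $g=g_t^k(x)$ and $r=r_t^k(x)$, so that $0\leq r\leq g$. The induction hypothesis, Jensen's inequality and \eqref{eq:residual} give
\[
G_t(x)\geq\frac{r^{1+a}}{(\epsilon+g)^a}+\frac{h(g-r)}{(m-1)^a}
\geq\frac{1}{(\epsilon+g)^a}\Big(r^{1+a}+(m-1)\Big(\frac{g-r}{m-1}\Big)^{1+a}\Big).
\]
By the convexity of $z\mapsto z^{1+a}$, the last bracket is at least $m(g/m)^{1+a}$. This proves the claim. The lemma follows from the case $t=1$ and another application of Jensen's inequality.
\end{proof}

\begin{theorem}\label{thm:primal}
Let $\epsilon>0$ and $u=LRT/\epsilon$. For a risk-neutral problem satisfying Assumption~\ref{ass:lip}, Algorithm~\ref{alg:primal} satisfies
\[
\E\,\#\{k\geq1\mid\Delta_k>\epsilon\}\leq J\,T\,(25u)^{d/2},\qquad\text{where }J=(a+1)\int_0^{4u}\frac{d\tau}{(1+\tau)^a}.
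\]
We have $J\leq5$ for $d\geq3$, $J=2\ln(1+4u)$ for $d=2$, and $J\leq3\sqrt{1+4u}$ for $d=1$.
\end{theorem}

\begin{proof}
Let $L=R=1$. Take $\kappa(\tau)=(\epsilon+\tau)^{-a}$ and
\[
\Phi_k=\sum_{t=1}^T\HV_\kappa(V_t^k;Q_t).
\]
By Lemma~\ref{lem:inv}(c) and \eqref{eq:residual}, we have $Q_t-V_t^1\leq g_t^1\leq4T$. Hence, \eqref{eq:budget} gives
\[
0\leq\Phi_k\leq\Phi_1\leq T\epsilon^{1-a}J/(a+1).
\]

We apply Lemma~\ref{lem:cap} to $V_t^k\leq V_t^{k+1}\leq Q_t$ with $\bar x=x_t$, $r=r_t^k(x_t)$ and $g=g_t^k(x_t)$. By Lemma~\ref{lem:inv}, we have $r\in[0,4]$ and $V_t^{k+1}(x_t)-V_t^k(x_t)\geq r$. Consequently,
\[
Q_t(x_t)-V_t^{k+1}(x_t)+r\leq Q_t(x_t)-V_t^k(x_t)\leq g,
\]
so the hypotheses hold. Summing over $t$ and using Lemma~\ref{lem:jensen}, we obtain
\[
\E_k(\Phi_k-\Phi_{k+1})\geq\gamma\,h(\Delta_k)/T^a.
\]
If $\Delta_k>\epsilon$, then $h(\Delta_k)\geq2^{-a}\epsilon$, and the right side is at least $\epsilon/((a+1)(25T)^a)$. Taking expectations and summing over $k$ gives
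\[
\E\,\#\{k\mid\Delta_k>\epsilon\}\leq\frac{(a+1)(25T)^a}{\epsilon}\cdot\frac{T\epsilon^{1-a}J}{a+1}=JT(25T/\epsilon)^a.
\]
For $d\geq3$, we have $J\leq(a+1)/(a-1)\leq5$. The other two cases follow by integration.
\end{proof}

\begin{remark}\label{rem:rare}
For $d=1$, random sampling cannot attain the exponent $1/2$. Take $T=1$, $X_1=[-1,1]$ and $Q_1(x)=|x|$. Let $x_1=1$ with probability $\epsilon$ and $x_1=-1$ otherwise, and let the first trial point be $-1$, with the cut $x\mapsto-x$. If this cut is returned at each visit to $-1$, then the gap stays equal to $2\epsilon$ until the rare outcome is drawn. This takes $1/\epsilon$ iterations in expectation.
\end{remark}

\subsection{Primal-dual algorithm}

We now allow general sets $\Pi_t$. Let $\varphi_t^k$ be the function \eqref{eq:phi} for $V_t^k$ and $\Theta_t^k$. Algorithm~\ref{alg:pd} follows a trajectory of pairs $(x_t,s_t)$. At each stage, it selects the successor with the largest gap among both the primal and the dual successors. It then completes this successor to a pair by Proposition~\ref{prop:transfer}. Line~\ref{line:select} consists of $2N$ concave maximization problems in $\R^d$. The dual successors come from the problem \eqref{eq:dualform}, which couples the outcomes, as in dual SDDP.

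\begin{algorithm}[ht]
\caption{Primal-dual algorithm}\label{alg:pd}
\begin{algorithmic}[1]
\STATE Perform the first primal and dual backward passes at arbitrary trial points;
\STATE $k\gets1$, $s_0\gets0$;
\WHILE{$\UB_k-\LB_k>\epsilon$}
\FOR{$t=0,\ldots,T$}
\STATE Compute primal successors $y_1,\ldots,y_N$ of $x_t$ for $V_{t+1}^k$;
\STATE Compute dual successors $q_1,\ldots,q_N$ of $s_t$ for $\Theta_{t+1}^k$;
\STATE\label{line:select} Let $(x_{t+1},s_{t+1})$ maximize $\varphi_{t+1}^k$ over $\bigcup_{i}\big((\{y_i\}\times S_{t+1})\cup(X_{t+1}\times\{q_i\})\big)$;
\ENDFOR
\STATE Perform primal backward pass $k+1$ at $x_1,\ldots,x_T$;
\STATE Perform dual backward pass $k+1$ at $s_1,\ldots,s_T$; $k\gets k+1$;
\ENDWHILE
\RETURN $\LB_k$ and a greedy policy for $(\Theta_1^k)^*,\ldots,(\Theta_{T+1}^k)^*$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:correct}
When Algorithm~\ref{alg:pd} stops, its output is an $\epsilon$-solution to \eqref{P}.
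\end{proposition}

\begin{proof}
Let $U_t=(\Theta_t^k)^*$, which is convex and $L_t$-Lipschitz. For $1\leq t\leq T$, Lemma~\ref{lem:inv}(b) gives $\Theta_t^k\leq(\B_tU_{t+1})^*$. By Assumption~\ref{ass:lip} and Remark~\ref{rem:biconj}, it follows that $U_t\geq\B_tU_{t+1}$. Backward induction now shows that the returned policy satisfies $W_t\leq\B_tU_{t+1}$ for $t=T,\ldots,0$. Hence, $W_0(x_0)\leq\UB_k\leq\LB_k+\epsilon$.
\end{proof}

For a fixed iteration $k$, put $g_t\coloneqq\varphi_t^k(x_t,s_t)$, so that $g_{T+1}=0$. The next lemma shows that the single number $g_{t+1}$ controls the errors of both new cuts at stage $t$.

\begin{lemma}\label{lem:pd}
We have $\UB_k-\LB_k\leq g_1$. Moreover, for $t\in\{1,\ldots,T\}$,
\begin{enumerate}
\item[(a)] $g_t-g_{t+1}\leq r_t^k(x_t)+\hat r_t^k(s_t)$;
\item[(b)] $Q_t(x_t)-V_t^{k+1}(x_t)\leq g_{t+1}$ and $Q_t^*(s_t)-\Theta_t^{k+1}(s_t)\leq g_{t+1}$.
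\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in\{0,\ldots,T\}$, and write $V=V_{t+1}^k$ and $\Theta=\Theta_{t+1}^k$. By line~\ref{line:select} and Proposition~\ref{prop:transfer},
\[
g_{t+1}=\max_i\max\big\{(\Theta^*-V)(y_i),\ (V^*-\Theta)(q_i)\big\}.
\]
Proposition~\ref{prop:succ} therefore gives
\begin{equation}\label{eq:two}
\B_t\Theta^*(x_t)-\B_tV(x_t)\leq g_{t+1},\qquad\Bd_tV^*(s_t)-\Bd_t\Theta(s_t)\leq g_{t+1}.
\end{equation}
For $t=0$, the first inequality is $\UB_k-\LB_k\leq g_1$. Let $t\geq1$. By \eqref{eq:Bd}, we have $\ip{s_t}{x_t}-\Bd_t\Theta(s_t)\leq\B_t\Theta^*(x_t)$. Hence,
\[
g_t-r_t^k(x_t)-\hat r_t^k(s_t)=\ip{s_t}{x_t}-\Bd_t\Theta(s_t)-\B_tV(x_t)\leq g_{t+1},
\]
which is (a). Since $Q_{t+1}\leq\Theta^*$ and $Q_{t+1}^*\leq V^*$, we have $Q_t\leq\B_t\Theta^*$ and $Q_t^*\leq\Bd_tV^*$. Together with \eqref{eq:two} and Lemma~\ref{lem:inv}(d), this gives (b).
\end{proof}

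\begin{theorem}\label{thm:pd}
Let $d\geq1$, $\epsilon>0$ and $u=LRT/\epsilon$. Under Assumption~\ref{ass:lip}, Algorithm~\ref{alg:pd} returns an $\epsilon$-solution to \eqref{P} with
\[
k\leq1+2(d+2)\,T\,(25u)^{d/2}.
\]
\end{theorem}

\begin{proof}
Let $L=R=1$, so that all sets $X_t$ and $S_t$ with $1\leq t\leq T$ lie in $B(0,1)$. Let $\kappa$ be equal to $1$ on $[0,\epsilon]$ and to $0$ elsewhere, and put
\[
\Phi_k=\sum_{t=1}^T\big(\HV_\kappa(V_t^k;Q_t)+\HV_\kappa(\Theta_t^k;Q_t^*)\big).
\]
No term increases with $k$, and $0\leq\Phi_k\leq2T\epsilon$ by \eqref{eq:budget}.

Suppose that $\UB_k-\LB_k>\epsilon$, and define $\delta_t=(\min\{g_t,\epsilon\}-g_{t+1})_+$ for $1\leq t\leq T$. Then $\delta_t\geq\min\{g_t,\epsilon\}-\min\{g_{t+1},\epsilon\}$. Since $g_1>\epsilon$ and $g_{T+1}=0$, we get $\sum_t\delta_t\geq\epsilon$.

Fix $t$ with $\delta_t>0$, and note that $g_{t+1}+\delta_t\leq\epsilon$. By Lemma~\ref{lem:pd}(a), one of $r_t^k(x_t)$ and $\hat r_t^k(s_t)$ is at least $\delta_t/2$. In particular, $\delta_t/2\leq4$ by Lemma~\ref{lem:inv}(c). In the first case, Lemmas~\ref{lem:inv}(d) and \ref{lem:pd}(b) give
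\[
V_t^{k+1}(x_t)-V_t^k(x_t)\geq\delta_t/2,\qquad Q_t(x_t)-V_t^{k+1}(x_t)+\delta_t/2\leq\epsilon.
\]
Thus, Lemma~\ref{lem:cap} applies with $r=\delta_t/2$ and $g=\epsilon$. In the second case, it applies in the same way to $\Theta_t^k\leq\Theta_t^{k+1}\leq Q_t^*$ on $S_t$, at the point $s_t$. By convexity,
\begin{equation}\label{eq:drop}
\Phi_k-\Phi_{k+1}\geq\gamma\sum_{t=1}^T\Big(\frac{\delta_t}{2}\Big)^{1+a}\geq\gamma T\Big(\frac{\epsilon}{2T}\Big)^{1+a}=\frac{\epsilon}{(d+2)(25u)^a}.
\end{equation}
Hence, the loop is executed at most $2(d+2)T(25u)^a$ times. Proposition~\ref{prop:correct} completes the proof.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

By a \emph{single-cut scheme}, we mean any procedure that starts from $V_t^0=-\infty$ and, in iteration $k$, defines $V_t^k$ as the maximum of $V_t^{k-1}$ and one affine minorant of $\B_tV_{t+1}^k$ on $X_t$, for $t=T,\ldots,1$. Its lower bound is $\LB_k=\B_0V_1^k(x_0)$. The minorants may be chosen with complete knowledge of the problem. Both algorithms of Section~\ref{sec:algorithms} are single-cut schemes.

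As in \cite{ZS}, the example uses many well-separated supporting hyperplanes. The additional factor $T$ arises because a cut keeps the error that the next stage had when the cut was made. Each stage must therefore renew its cuts after the next stage has improved.

\begin{example}\label{ex:lower}
Let $L=R=1$, $u=T/\epsilon>10$ and $\lambda=5\epsilon/T$. Let $\{\xi_1,\ldots,\xi_N\}$ be a maximal subset of $B(0,1)$ with pairwise distances at least $\sqrt{2\lambda}$. The balls of this radius around the points $\xi_i$ cover $B(0,1)$. Comparing volumes gives
\[
N\geq(2\lambda)^{-d/2}=(u/10)^{d/2}>1.
\]
Define
\[
\ell_i(x)=\ip{\xi_i}{x}-\tfrac12\norm{\xi_i}^2,\qquad\psi(x)=\max_i\ell_i(x).
\]
Let $X_t=X\coloneqq\conv\{\xi_1,\ldots,\xi_N\}$ for $1\leq t\leq T$, and let the $N$ outcomes be equally likely. Take $F_{t,i}=X_t\times\{\xi_i\}$ for $t<T$ and $F_{T,i}=X_T\times\{0\}$. The costs are $c_{0,i}=0$ and $c_{t,i}(x,y)=\psi(x)$ for $t\geq1$. All data are polyhedral. For $t\geq1$, the function $\B_tV$ equals $\psi$ plus a constant, so Assumption~\ref{ass:lip} holds with $L_t=1$.
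\end{example}

\begin{lemma}\label{lem:minorant}
For every affine function $\ell\leq\psi$ on $X$, there is a probability vector $\theta\in\R^N$ such that $\psi(\xi_i)-\ell(\xi_i)\geq\lambda(1-\theta_i)$ for all $i$.
\end{lemma}

\begin{proof}
By the minimax theorem, there is a probability vector $\theta$ with $\ell\leq\sum_j\theta_j\ell_j$ on $X$. We have $\psi(\xi_i)=\frac12\norm{\xi_i}^2$, and $\psi(\xi_i)-\ell_j(\xi_i)=\frac12\norm{\xi_i-\xi_j}^2\geq\lambda$ for $j\neq i$. The assertion follows.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d,T\geq1$ and $L,R,\epsilon>0$ satisfy $u=LRT/\epsilon>10$. There is a risk-neutral linear problem satisfying Assumption~\ref{ass:lip} on which every single-cut scheme has
\[
Q_0(x_0)-\LB_k>\epsilon\qquad\text{whenever }1\leq k\leq\frac{T}{12}\Big(\frac{u}{10}\Big)^{d/2}.
\]
\end{theorem}

\begin{proof}
By Remark~\ref{rem:scale}, it suffices to consider Example~\ref{ex:lower}. Let $n=\lfloor N/2\rfloor$, so that $n\geq N/3$. Define the average errors
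\[
e_t^k=\frac1N\sum_{i=1}^N\big(Q_t-V_t^k\big)(\xi_i)\quad(1\leq t\leq T),\qquad e_{T+1}^k=0.
\]
Then $Q_t-\B_tV_{t+1}^k$ is the constant $e_{t+1}^k$ for every $t\in\{0,\ldots,T\}$. We claim that
\begin{equation}\label{eq:claim}
e_t^k\geq(T+1-t)\frac\lambda2-\frac{\lambda k}{n}\qquad\text{for all }k\geq1.
\end{equation}
This is clear for $t=T+1$. Suppose that it holds for $t+1$, and let $m_j$ be the minorant added at stage $t$ in iteration $j$. Since $\B_tV_{t+1}^j$ equals $\psi$ plus a constant, Lemma~\ref{lem:minorant} gives a probability vector $\theta^j$ such that, for all $i$ and $j\leq k$,
\begin{align*}
Q_t(\xi_i)-m_j(\xi_i)&\geq e_{t+1}^j+\lambda(1-\theta_i^j)\\
&\geq(T-t)\frac\lambda2-\frac{\lambda k}{n}+\lambda\Big(1-\theta_i^j+\frac{k-j}{n}\Big).
\end{align*}
The last bracket is at least $1$ if $j\leq k-n$, and at least $1-\theta_i^j$ otherwise. Taking the minimum over $j\leq k$, we obtain
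\[
Q_t(\xi_i)-V_t^k(\xi_i)\geq(T-t)\frac\lambda2-\frac{\lambda k}{n}+\lambda\Big(1-\sum_{j=\max\{1,k-n+1\}}^k\theta_i^j\Big).
\]
The sum has at most $n$ terms, so its average over $i$ is at most $n/N\leq1/2$. This proves \eqref{eq:claim}.

For $k$ as in the statement, we have $k\leq TN/12\leq Tn/4$. Hence, $Q_0(x_0)-\LB_k=e_1^k\geq T\lambda/4>\epsilon$.
\end{proof}

Combining Theorems~\ref{thm:primal}, \ref{thm:pd} and \ref{thm:lower} gives the main conclusion.

\begin{corollary}
There are absolute constants $c,C>0$ with the following property. For all $d,T\geq1$ and $u=LRT/\epsilon>10$, the worst-case number of iterations that the best single-cut scheme needs to reach an $\epsilon$-solution with $\beta=\LB_k$ lies between $T(cu)^{d/2}$ and $T(Cu)^{d/2}$. For $d\geq3$ and risk-neutral problems, the same bounds hold for the worst-case expected number of iterations of SDDP.
\end{corollary}

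\section{Relationships to existing algorithms and bounds}\label{sec:relation}

\subsection{Connection to deterministic sampling}

The algorithms in \cite{BDZ,GTW,ZS} also maintain upper approximations, but they refine them at the primal trial points. In our notation, their common scheme differs from Algorithm~\ref{alg:pd} in two places. The point $x_{t+1}$ is a primal successor that maximizes $(\Theta_{t+1}^k)^*-V_{t+1}^k$, and the affine function \eqref{eq:dualcut} is formed with $\hat x=x_t$. We call this the \emph{largest-gap algorithm}. Our method lowers its exponent from $d$ to $1+d/2$.

\begin{proposition}\label{prop:lg}
If $\epsilon\leq LR$, then the largest-gap algorithm stops with $k\leq1+10(d+2)\,u\,(25u)^{d/2}$.
\end{proposition}

\begin{proof}
Let $L=R=1$. The functions $\Theta_t^k$ are still convex, $1$-Lipschitz, nondecreasing in $k$ and at most $Q_t^*$. In iteration $k$, choose $s_t$ to maximize $\varphi_t^k(x_t,\cdot)$, and put $g_t=\varphi_t^k(x_t,s_t)$. Propositions~\ref{prop:succ} and \ref{prop:transfer} give $\UB_k-\LB_k\leq g_1$. They also show that $b=\B_tV_{t+1}^k(x_t)$ and $b'=\B_t(\Theta_{t+1}^k)^*(x_t)$ satisfy
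\[
b\leq Q_t(x_t)\leq b'\leq b+g_{t+1}.
\]
After the backward passes, we have $V_t^{k+1}(x_t)\geq b$ and $\Theta_t^{k+1}(s_t)\geq\ip{s_t}{x_t}-b'$. Hence, the increases of the two approximations at $x_t$ and $s_t$ add up to at least $g_t-g_{t+1}$. Moreover, $Q_t(x_t)-V_t^{k+1}(x_t)\leq g_{t+1}$ and
\[
Q_t^*(s_t)-\Theta_t^{k+1}(s_t)\leq Q_t^*(s_t)-\ip{s_t}{x_t}+Q_t(x_t)+g_{t+1}\leq4+g_{t+1},
\]
because $x\mapsto\ip{s_t}{x}-Q_t(x)$ is $2$-Lipschitz on a set of diameter at most $2$.

Now repeat the proof of Theorem~\ref{thm:pd} with $\kappa$ equal to $1$ on $[0,5]$ and to $0$ elsewhere. Since $\delta_t\leq\epsilon\leq1$, Lemma~\ref{lem:cap} applies with $r=\delta_t/2$ and $g=5$. Thus, \eqref{eq:drop} remains valid, while $\Phi_1\leq10T$.
\end{proof}

The proof shows the purpose of the dual trajectory in Algorithm~\ref{alg:pd}. It removes the term $4$ from the error of the dual cut, and with it a factor of order $LR/\epsilon$ from the bound.

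\subsection{Scope of the bounds}

For fixed $d$, Theorem~\ref{thm:pd} improves the upper bound of \cite{ZS} by a factor of order $u^{d/2}$, and Theorem~\ref{thm:lower} improves its lower bound for convex problems by a factor of order $Tu$. The bounds count iterations, not arithmetic operations. The lower bound concerns the certified gap of single-cut schemes, and it makes no claim about methods that store a separate cut for each outcome or recompute old cuts. We have not determined the exact order for Algorithm~\ref{alg:primal} when $d\leq2$, nor whether the extra factor in Proposition~\ref{prop:lg} is necessary.

\end{document}
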